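\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Bilipschitz invariants in quasipolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every group $G$ of permutations of the coordinates of $\R^d$, we construct a $G$-invariant map that has $O(d\log d)$ features, distorts the quotient metric by a factor of $O(d\sqrt{\log d})$, and can be evaluated in quasipolynomial time (in polynomial time if $G$ is solvable).
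In particular, weighted graphs on $n$ vertices admit complete invariants with distortion $n^{2+o(1)}$ that are as easy to compute as complete invariants of simple graphs.
Under a standard lattice assumption, the exponent $2$ is optimal among invariants computable in quasipolynomial time.
The construction extends, with quasipolynomial distortion, to every finite subgroup of $\operatorname{O}(d)$ whose eigenvalues have quasipolynomially bounded order.
\end{abstract}

\section{Introduction}

Many objects can be recorded as vectors only after an arbitrary choice.
A weighted graph becomes a matrix once its vertices are numbered, and a molecule becomes a matrix once its atoms are numbered and a coordinate frame is fixed.
The possible records of one object form an orbit of a group $G\leq\operatorname{O}(d)$, and a learning algorithm should see the orbit and nothing else.
Cahill, Iverson, Mixon, and Packer~\cite{CIMP} asked for $G$-invariant feature maps with three properties: there should be few features, the features should be quick to compute, and distances between feature vectors should be comparable to distances between orbits.
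For every finite group, their \textit{max filters} $x\mapsto\max_{g\in G}\langle z,gx\rangle$ deliver the first and third properties~\cite{CIMP,BT}.
However, a max filter solves an optimization problem over the group, and for graphs this problem is NP-hard~\cite{GRW}.
This leaves a basic question:
\begin{center}
\textit{Can the orbits of an exponentially large group be separated both stably and efficiently?}
\end{center}

Stability by itself is the subject of \textit{bilipschitz invariant theory}~\cite{CIM,BDMQV}.
For a general finite group, Mixon and Qaddura~\cite{MQ} obtain max filter banks of distortion $O(|G|^{5/2}\sqrt{\log|G|})$, and Eriksson-Bique~\cite{EB} obtains embeddings whose distortion is bounded in terms of $d$ alone.
These constructions come with no efficient algorithm when $G$ is large.
Efficient bilipschitz invariants are known for particular actions, such as relabeling the points of a point cloud~\cite{BHS,DWTFB} or rotating the cloud~\cite{BD,Der}; see~\cite{SRD} for work on the joint action.

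The test case is that of weighted graphs.
Dym and Gortler~\cite{DG} separate them with few continuous features, but at a cost of $n!$ operations, and they point out that a polynomial-time method would solve graph isomorphism.
The efficient alternatives give something up.
The features in~\cite{BHCV} separate only generic graphs.
The template hierarchy in~\cite{CIMP} is known to separate all graphs only at its intractable top level.
The networks in~\cite{SDDA} are bilipschitz, but with respect to Weisfeiler--Leman pseudometrics, which vanish on some nonisomorphic pairs~\cite{CFI}.
Finally, canonical forms separate all graphs (see~\cite{Bed} for the weighted case), and Babai~\cite{Bab16,Bab19} computes them in quasipolynomial time, but they jump under arbitrarily small changes of the weights.
To our knowledge, no continuous separating invariant of weighted graphs was previously known to be computable in subexponential time.

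In this paper, we obtain all three properties at once, for every permutation group.
In Section~\ref{sec.prelim}, we recall canonical forms of strings and relate them to the quotient metric.
In Section~\ref{sec.main}, we prove the main result, Theorem~\ref{thm.main}: any complete invariant of \textit{strings} under $G\leq S_d$ can be converted into an invariant of \textit{real vectors} with $O(d\log d)$ features and distortion $O(d\sqrt{\log d})$, at polynomial cost.
With Babai's algorithm, the total time is quasipolynomial; see Corollary~\ref{cor.main}.
In Section~\ref{sec.graphs}, we specialize to weighted graphs, and to point clouds of any dimension modulo rigid motions and relabeling.
We also show that distortion $n^{2-\epsilon}$ for graphs would yield a quasipolynomial-time algorithm for the \textit{learning with errors} problem; see Theorem~\ref{thm.hard}.
Thus, if that problem is hard, the exponent in our distortion bound is the best possible for any efficient architecture.
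In Section~\ref{sec.finite}, we pass from permutation groups to general finite groups; see Theorem~\ref{thm.finite}.
Section~\ref{sec.discussion} collects some open questions.

\section{Preliminaries}
\label{sec.prelim}

Throughout, $d\geq2$.
Given a compact group $G\leq\operatorname{O}(d)$, we write $[x]:=G\cdot x$ and
\[
d([x],[y]):=\min_{g\in G}\|x-gy\|.
\]
A $G$-invariant map $\Phi$ into a Euclidean space has \textbf{lower and upper Lipschitz bounds} $\alpha>0$ and $\beta$ if $\alpha\cdot d([x],[y])\leq\|\Phi(x)-\Phi(y)\|\leq\beta\cdot d([x],[y])$ for all $x,y$.
Its \textbf{distortion} is the smallest possible $\beta/\alpha$.
We say \textbf{quasipolynomial} to mean $\exp((\log d)^{O(1)})$.
Running times count arithmetic operations, comparisons, and evaluations of $\lfloor\cdot\rfloor$ and $\lfloor\log_2(\cdot)\rfloor$.
On rational inputs, the deterministic maps of Section~\ref{sec.main} have rational outputs, and their bit complexity is larger only by a factor polynomial in the input length.

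Until Section~\ref{sec.finite}, we take $G\leq S_d$ to act by permuting coordinates.
It then also acts on the set $\{0,\ldots,d-1\}^d$ of \textbf{strings}.

\begin{definition}
A \textbf{labeling} of length $b$ for $G$ is a map $\lambda$ from strings to $\{0,1\}^b$ such that $\lambda(c)=\lambda(c')$ precisely when $c'\in G\cdot c$.
\end{definition}

\begin{proposition}[Babai~\cite{Bab19}, Babai--Luks~\cite{BL}]
\label{prop.babai}
Fix a list of generators of $G\leq S_d$.
Given a string $c$, one can compute in quasipolynomial time a member of $G\cdot c$ that depends only on the orbit $G\cdot c$.
The time is polynomial if the nonabelian composition factors of $G$ have bounded order, e.g., if $G$ is solvable.
\end{proposition}

This gives a labeling of length $d\lceil\log_2d\rceil$.
To apply a labeling to $x\in\R^d$, we must first turn $x$ into a string.
Let $u=\sort(x)$ list the entries of $x$ in weakly increasing order, and define the \textbf{gaps} $\delta_k:=u_{k+1}-u_k$ for $k\in\{1,\ldots,d-1\}$.

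\begin{definition}
A set $K\subseteq\{1,\ldots,d-1\}$ is \textbf{admissible} for $x$ if $\delta_k>0$ for every $k\in K$.
In this case, the \textbf{cut string} $c_K(x)$ is defined by
\[
c_K(x)_i:=|\{k\in K:u_k<x_i\}|.
\]
The level sets of $i\mapsto c_K(x)_i$ are its \textbf{blocks}.
\end{definition}

Note that $c_K(gx)=gc_K(x)$ for $g\in G$, and that $c_K(x)_i<c_K(x)_j$ implies $x_i<x_j$.
Also, if $K$ is admissible for $x$, then $c_K$ is constant on a neighborhood of $x$.
A cut string with narrow blocks nearly determines the orbit:

\begin{lemma}
\label{lem.cuts}
Suppose $x,y\in\R^d$.
\begin{itemize}
\item[(a)]
$\|\sort(x)-\sort(y)\|\leq\|x-y\|$, with equality if $x_i<x_j$ always implies $y_i\leq y_j$.
\item[(b)]
Suppose $K$ is admissible for $x$, $K'$ is admissible for $y$, and $\lambda(c_K(x))=\lambda(c_{K'}(y))$.
If the entries of $x$ in each block of $c_K(x)$ lie in an interval of length $r$, then
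\[
d([x],[y])\leq\|\sort(x)-\sort(y)\|+r\sqrt{d}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the rearrangement inequality.
For (b), we may replace $y$ by a member of its orbit so that $c_K(x)=c_{K'}(y)=:c$.
Obtain $\bar x$ from $x$ by replacing the entries in each block with the midpoint of their range, so that $\|x-\bar x\|\leq r\sqrt d/2$.
If $\bar x_i<\bar x_j$, then $c_i<c_j$, and so $y_i<y_j$.
Applying (a) twice gives
\[
\|x-y\|
\leq\|x-\bar x\|+\|\sort(\bar x)-\sort(y)\|
\leq2\|x-\bar x\|+\|\sort(x)-\sort(y)\|.
\qedhere
\]
\end{proof}

\section{Stable invariants for permutation groups}
\label{sec.main}

In this section, we prove the following:

\begin{theorem}
\label{thm.main}
Fix $G\leq S_d$ and a labeling $\lambda$ of length $b$.
There is a $G$-invariant map $\Phi\colon\R^d\to\R^M$ with $M=(db)^{O(1)}$ such that each of the following holds:
\begin{itemize}
\item[(a)]
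$\Phi$ has distortion $O(d\sqrt{\log d})$.
\item[(b)]
$\Phi$ can be evaluated deterministically with $O(d^2\log d)$ calls to $\lambda$ and $(db)^{O(1)}$ further operations.
\item[(c)]
If $m\geq12d$ and $\Gamma\in\R^{m\times M}$ has independent standard gaussian entries, then with probability $\geq1-2e^{-d}$, the map $\Gamma\Phi\colon\R^d\to\R^m$ has distortion $O(d\sqrt{\log d})\cdot d^{O(d/m)}$.
\end{itemize}
All implied constants are absolute.
\end{theorem}

The matrix $\Gamma$ is drawn once, and the guarantee then holds for all pairs of inputs.
Combining with Proposition~\ref{prop.babai} gives:

\begin{corollary}
\label{cor.main}
Every $G\leq S_d$ admits an invariant map with $O(d\log d)$ features and distortion $O(d\sqrt{\log d})$ that can be evaluated in quasipolynomial time.
For each $\epsilon>0$, one may instead have $O_\epsilon(d)$ features and distortion $O_\epsilon(d^{1+\epsilon})$.
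The time is polynomial if $G$ is solvable, or more generally, if its nonabelian composition factors have bounded order.
\end{corollary}

The idea is to cut the entries of $x$ along a grid, label the resulting string, and weight that label by how far $x$ is from producing a different string.
Several ingredients have precedents.
Shifted grids at all dyadic scales are standard in metric embedding~\cite{IT}, and weights that vanish where a canonical choice jumps appear in the weighted frames of~\cite{DLS}.
The difficulty is that a sum over infinitely many scales typically produces only a H\"older embedding, as in Assouad's theorem~\cite{Ass}.
Our weights are designed so that each gap affects the derivative for only $O(\log d)$ grids in total.

\subsection{The construction}

Put $p:=12d$.
For each \textbf{scale} $\rho\in\{2^j:j\in\Z\}$ and \textbf{shift} $t\in\{0,\ldots,p-1\}$, consider the grid $\Lambda_{\rho,t}:=\rho(t+p\Z)$.
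Given $x$ with $u=\sort(x)$, we give the $k$th gap the \textbf{score}
\begin{equation}
\label{eq.score}
\sigma_k
:=\max_{\gamma\in\Lambda_{\rho,t}}\min\{\gamma-u_k,\,u_{k+1}-\gamma\}-2\rho
=\tfrac{\delta_k}{2}-\operatorname{dist}\big(\tfrac{u_k+u_{k+1}}{2},\Lambda_{\rho,t}\big)-2\rho.
\end{equation}
The score is positive when a grid point lies well inside the gap.
Define
\[
K_{\rho,t}(x):=\{k:\sigma_k>0\},
\qquad
w_{\rho,t}(x):=\min\{\rho,|\sigma_1|,\ldots,|\sigma_{d-1}|\},
\]
and say $k$ is \textbf{active} at $(\rho,t)$ if $|\sigma_k|<\rho$.

\begin{lemma}
\label{lem.scores}
For every $x\in\R^d$, each of the following holds:
\begin{itemize}
\item[(a)]
If $\delta_k\leq2\rho$, then $\sigma_k\leq-\rho$.
If $\delta_k\geq(p+6)\rho$, then $\sigma_k\geq\rho$.
In particular, $K_{\rho,t}(x)$ is admissible for $x$.
\item[(b)]
Each $k$ is active for at most $4\log_2(p+6)$ pairs $(\rho,t)$.
\item[(c)]
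For each $\rho$, there are at least $6d$ shifts $t$ such that $w_{\rho,t}(x)=\rho$ and the entries of $x$ in each block of $c_{K_{\rho,t}(x)}(x)$ lie in an interval of length $p\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds since the distance in \eqref{eq.score} lies between $0$ and $p\rho/2$.

For (b), suppose $k$ is active at $(\rho,t)$.
By (a), $\delta_k/(p+6)<\rho<\delta_k/2$, which leaves at most $\log_2(p+6)$ scales.
Also, the maximum in \eqref{eq.score} lies in $(\rho,3\rho)$, and so $\Lambda_{\rho,t}$ meets $(u_k+\rho,u_k+3\rho)\cup(u_{k+1}-3\rho,u_{k+1}-\rho)$.
This set contains at most four multiples of $\rho$, and each belongs to exactly one of the grids at scale $\rho$.

For (c), each $u_i$ is at distance less than $3\rho$ from at most six multiples of $\rho$.
Hence, for at least $p-6d=6d$ shifts, every $u_i$ is at distance at least $3\rho$ from $\Lambda_{\rho,t}$.
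For such a shift, $\sigma_k\geq\rho$ if $[u_k,u_{k+1}]$ contains a grid point, and $\sigma_k\leq-5\rho$ otherwise.
Thus $w_{\rho,t}(x)=\rho$, and the entries in each block lie between two consecutive grid points.
\end{proof}

Let $e_L$ denote the standard basis element of $\R^{\{0,1\}^b}$ indexed by $L$.
Writing $K=K_{\rho,t}(x)$, define
\[
f_{\rho,t}(x):=\left\{\begin{array}{cl}
w_{\rho,t}(x)\cdot e_{\lambda(c_K(x))}&\text{if }K\neq\emptyset,\\
0&\text{if }K=\emptyset,
\end{array}\right.
\qquad
\Psi_t(x):=\sup_\rho f_{\rho,t}(x),
\]
where the supremum is entrywise.
It is finite since $w_{\rho,t}\leq\rho$ and $K=\emptyset$ for all large $\rho$.
Finally, put
\[
\Phi_0(x):=\big(\sort(x),\Psi_0(x),\ldots,\Psi_{p-1}(x)\big).
\]
The scores depend only on $\sort(x)$, and $\lambda$ is $G$-invariant, so $\Phi_0$ is $G$-invariant.
It has exponentially many coordinates, but we will see that few are nonzero.

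\subsection{Bilipschitz bounds}

\begin{lemma}
\label{lem.bilip}
$\Phi_0$ has lower Lipschitz bound $\frac{1}{20d}$ and upper Lipschitz bound $(1+8\log_2(p+6))^{1/2}$.
\end{lemma}

\begin{proof}
We start with the upper bound.
Fix $x,y\in\R^d$ and consider the segment $x(s):=x+s(y-x)$ for $s\in[0,1]$.
Then $u(s):=\sort(x(s))$ is continuous and piecewise affine, and $\|u'(s)\|=\|x-y\|$ for all but finitely many $s$.
Fix $(\rho,t)$, and view $\sigma_k$, $w:=w_{\rho,t}$, and $f:=f_{\rho,t}$ as functions of $s$.
The functions $\sigma_k$ and $w$ are continuous and piecewise affine with finitely many pieces, and by \eqref{eq.score}, we have $\sigma_k'\in\{-u_k',u_{k+1}'\}$ almost everywhere.

Where $w>0$, no score vanishes, and so the set $K_{\rho,t}$ and its cut string are locally constant.
There, $f$ is locally $w$ times a fixed vector of norm at most $1$.
Where $w=0$, the bound $\|f\|\leq w$ shows that $f$ is continuous.
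Thus, $f$ is continuous and piecewise affine, and $\|f'\|\leq|w'|$ almost everywhere.
On each sufficiently small piece, either $w$ is constant or $w=|\sigma_k|$ for an active $k$.
By Cauchy--Schwarz,
\[
\|f_{\rho,t}(x)-f_{\rho,t}(y)\|^2
\leq\int_0^1\|f'(s)\|^2ds
\leq\int_0^1\sum_{\substack{k\text{ active at }(\rho,t)\\\text{for }x(s)}}\big(u_k'(s)^2+u_{k+1}'(s)^2\big)ds.
\]
Now sum over $(\rho,t)$ and apply Lemma~\ref{lem.scores}(b).
Since $|\sup_\rho a_\rho-\sup_\rho a'_\rho|^2\leq\sum_\rho|a_\rho-a'_\rho|^2$, we get
\[
\sum_t\|\Psi_t(x)-\Psi_t(y)\|^2
\leq\sum_{\rho,t}\|f_{\rho,t}(x)-f_{\rho,t}(y)\|^2
\leq8\log_2(p+6)\cdot\|x-y\|^2.
\]
The upper bound follows from Lemma~\ref{lem.cuts}(a) after minimizing over the orbit of $y$.

For the lower bound, suppose $D:=d([x],[y])>0$.
We may assume $\|\sort(x)-\sort(y)\|<D/2$, since otherwise we are done.
Select the scale $\rho$ for which $D/4<p\rho\sqrt d\leq D/2$.
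Let $t$ be any of the shifts from Lemma~\ref{lem.scores}(c), and put $K:=K_{\rho,t}(x)$ and $L:=\lambda(c_K(x))$.
No cut string of $y$ has label $L$, since otherwise Lemma~\ref{lem.cuts}(b) would give $D<D/2+D/2$.
It follows that $\Psi_t(y)_L=0$.
It also follows that $K\neq\emptyset$, since $c_\emptyset(x)=c_\emptyset(y)$, and so $\Psi_t(x)_L\geq w_{\rho,t}(x)=\rho$.
There are at least $6d$ such shifts, and therefore
\[
\|\Phi_0(x)-\Phi_0(y)\|
\geq\sqrt{6d}\cdot\rho
>\frac{\sqrt6\,D}{4p}
>\frac{D}{20d}.
\qedhere
\]
\end{proof}

\subsection{Low computational complexity}

Only a few scales contribute to $\Phi_0(x)$.
Put
\[
R(x):=\Big\{\text{scales }\rho~:~\tfrac{\delta_k}{2p+12}<\rho<\tfrac{\delta_k}{2}\text{ for some }k\Big\},
\]
and observe that $|R(x)|\leq d\lceil\log_2(p+6)\rceil$.

\begin{lemma}
\label{lem.sparse}
$\Psi_t(x)=\max_{\rho\in R(x)}f_{\rho,t}(x)$, where an empty maximum is $0$.
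\end{lemma}

\begin{proof}
If $\rho\notin R(x)$, then each gap satisfies $\delta_k\leq2\rho$ or $\delta_k\geq(p+6)\cdot2\rho$.
By Lemma~\ref{lem.scores}(a), no gap is active at $(\rho,t)$ or $(2\rho,t)$, and $K_{\rho,t}(x)=K_{2\rho,t}(x)$.
Thus $f_{2\rho,t}(x)=2f_{\rho,t}(x)$.
Since $f_{\rho,t}(x)=0$ for all large $\rho$, repeated doubling takes any scale with $f_{\rho,t}(x)\neq0$ into $R(x)$, and it only increases $f_{\rho,t}(x)$ along the way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a) and (b)]
By Lemma~\ref{lem.sparse}, $\Phi_0(x)$ has at most
\[
\nu:=d+pd\lceil\log_2(p+6)\rceil=O(d^2\log d)
\]
nonzero entries, and we can list them with at most $\nu$ calls to $\lambda$.
We compress this sparse vector with DeVore's matrix~\cite{DeV}.
Name the coordinates of $\Phi_0$ by distinct binary words of length $b':=b+\lceil\log_2p\rceil+1$, and select a prime $Q\in[4\nu b',8\nu b']$.
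Read each word as the coefficients of a polynomial of degree less than $b'$ over $\mathbb{F}_Q$, and take the corresponding column of a matrix $J$ to be the indicator of the graph of this polynomial in $\mathbb{F}_Q^2$.
The columns have squared norm $Q$, and distinct columns have inner product less than $b'$.
By Gershgorin's theorem, every $v$ with at most $2\nu$ nonzero entries satisfies
\[
\tfrac{Q}{2}\|v\|^2\leq\|Jv\|^2\leq\tfrac{3Q}{2}\|v\|^2.
\]
Put $\Phi:=J\Phi_0$ and $M:=Q^2$.
The distortion of $\Phi$ is at most $\sqrt3$ times that of $\Phi_0$, so (a) follows from Lemma~\ref{lem.bilip}.
Evaluating $\Phi$ requires at most $\nu$ columns of $J$, which gives (b).
\end{proof}

\subsection{Low sample complexity}

Gaussian matrices embed finite unions of subspaces stably; see~\cite{BluD}, for example.
The next lemma lets us use this fact, even though $\Phi_0$ involves infinitely many grids.

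\begin{lemma}
\label{lem.subspaces}
The range of $\Phi_0$ is contained in a union of $d^{O(d)}$ subspaces, each of dimension at most $3d$.
\end{lemma}

\begin{proof}
We attach two auxiliary numbers to each gap.
If $\delta_k>0$, let $\tau_k$ be the power of two in $[\delta_k,2\delta_k)$, and put $\gamma_k:=p\tau_k\lfloor u_k/(p\tau_k)\rfloor$.
If $\delta_k=0$, put $\tau_k:=\gamma_k:=0$.
Collect these in $z:=(u,\tau,\gamma)\in\R^{3d-2}$.
Let $h:=\lceil\log_2(4p+24)\rceil$, and let $\mathcal F$ denote the following list of $d^{O(1)}$ linear forms in $z$:
\[
u_{k+1}-u_k,
\qquad
a2^{-i}\tau_k,
\qquad
\pm(u_j-\gamma_k-a2^{-i}\tau_k),
\]
where $1\leq k<d$, $j\in\{k,k+1\}$, $1\leq i\leq h$, and $a\in\Z$ with $|a|\leq4p2^h$.

We claim that comparisons between members of $\mathcal F$ suffice to carry out the formula in Lemma~\ref{lem.sparse}.
Each $\rho\in R(x)$ equals $2^{-i}\tau_l$ for some $l$ and some $1\leq i\leq h$, and comparisons determine which of these forms belong to $R(x)$.
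Fix such a $\rho$, along with $t$ and $k$.
Comparisons determine whether one of the two cases of Lemma~\ref{lem.scores}(a) applies.
If so, we know whether $k\in K_{\rho,t}(x)$, and $k$ does not affect $w_{\rho,t}(x)$.
If not, then $\rho=2^{-i}\tau_k$ for some $1\leq i\leq h$, which comparisons again determine.
In this case, $\gamma_k\in p\rho\Z$, and so $\Lambda_{\rho,t}=\gamma_k+\rho(t+p\Z)$.
The grid point nearest to $(u_k+u_{k+1})/2$ is then $\gamma_k+a\rho$ for some $a\equiv t\bmod p$ with $|a|\leq3p2^h$.
By \eqref{eq.score}, $\sigma_k$ is a maximum of minima of members of $\mathcal F$, so comparisons determine its sign and a member of $\mathcal F$ that equals $|\sigma_k|$.
Overall, they determine each set $K_{\rho,t}(x)$, a member of $\mathcal F$ that equals each $w_{\rho,t}(x)$, and the relative order of these weights.

The label of $c_K(x)$ is determined by $K$ and any permutation that sorts $x$.
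Hence, among all $x$ that share a sorting permutation and the outcomes of all comparisons in $\mathcal F$, we have $\Phi_0(x)=Tz$ for one fixed matrix $T$, which has rank at most $3d$.
There are $d!$ permutations.
The outcomes of the comparisons correspond to faces of an arrangement of $d^{O(1)}$ hyperplanes in $\R^{3d-2}$, and there are $d^{O(d)}$ such faces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(c)]
By Lemma~\ref{lem.subspaces}, the differences $\Phi(x)-\Phi(y)$ lie in a union of at most $e^\ell$ subspaces of dimension $6d$, where $d\leq\ell=O(d\log d)$.
The restriction of $\Gamma$ to one of these is an $m\times6d$ standard gaussian matrix.
By Propositions~10.1, 10.3, and~10.4 in~\cite{HMT}, its extreme singular values satisfy
\[
\mathbb{P}\big\{s_{\max}>\sqrt m+\sqrt{6d}+2\sqrt\ell\big\}\leq e^{-2\ell},
\qquad
\mathbb{P}\Big\{s_{\min}<\tfrac{m-6d+1}{e\theta\sqrt m}\Big\}\leq\theta^{-(m-6d)}
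\]
for every $\theta\geq1$.
Take $\theta:=e^{4\ell/m}$.
Since $m-6d\geq m/2$, the second probability is also at most $e^{-2\ell}$.
By the union bound, with probability $\geq1-2e^{-\ell}$, every one of the subspaces has $s_{\max}\leq2\sqrt m+2\sqrt\ell$ and $s_{\min}\geq\sqrt m/(2e\theta)$.
Then $\Gamma$ increases the distortion by a factor of at most $4e(1+\sqrt{\ell/m})e^{4\ell/m}=O(e^{5\ell/m})$, as desired.
\end{proof}

\section{Weighted graphs and point clouds}
\label{sec.graphs}

In this section, a \textbf{weighted graph} is a real symmetric $n\times n$ matrix with zero diagonal.
We use the Frobenius norm, and $S_n$ acts by conjugation.
Up to a factor of $\sqrt2$ in the norm, this is a permutation action on $d=\binom n2$ coordinates.

\subsection{Stability is no harder than separation}

\begin{corollary}
\label{cor.graphs}
Weighted graphs on $n$ vertices admit an invariant map with $O(n^2\log n)$ features and distortion $O(n^2\sqrt{\log n})$ that can be evaluated in time $\exp((\log n)^{O(1)})$.
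Furthermore, the following are equivalent:
\begin{itemize}
\item[(i)]
Simple graphs have a complete isomorphism invariant that is computable in polynomial time.
\item[(ii)]
Weighted graphs have an invariant map with distortion $O(n^2\sqrt{\log n})$ that is exactly computable in polynomial time on rational inputs.
\end{itemize}
\end{corollary}

\begin{proof}
The first claim is a case of Corollary~\ref{cor.main}, and (ii)$\Rightarrow$(i) follows by restricting to matrices with entries in $\{0,1\}$.
For (i)$\Rightarrow$(ii), it suffices by Theorem~\ref{thm.main} to construct a polynomial-time labeling for $n\geq3$.
Given a string $c$ indexed by pairs, build a simple graph from $n$ original vertices by adding, for each pair $\{i,j\}$, a vertex adjacent to $i$, to $j$, and to $c_{ij}+1$ new leaves.
The pair vertices are exactly the neighbors of leaves, and so two strings give isomorphic graphs precisely when they share an orbit.
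Apply the invariant from (i) and pad to a fixed length.
\end{proof}

\begin{example}[Point clouds]
Let $G=\operatorname{O}(k)\times S_n$ act on $\R^{k\times n}$ by orthogonal transformations and column permutations.
The map $\Theta(X):=(X^\top X)^{1/2}$ satisfies
\[
\min_{U\in\operatorname{O}(k)}\|X-UY\|_F
\leq\|\Theta(X)-\Theta(Y)\|_F
\leq\sqrt2\min_{U\in\operatorname{O}(k)}\|X-UY\|_F;
\]
see~\cite{BD,Der}.
Also, $\Theta(XP)=P^\top\Theta(X)P$ for every permutation matrix $P$.
Composing $\Theta$ with the map from Corollary~\ref{cor.main} for $S_n$ acting on $n^2$ matrix entries therefore gives a $G$-invariant map with distortion $O(n^2\sqrt{\log n})$.
The cost is one matrix square root plus $\exp((\log n)^{O(1)})$ operations, for every $k$.
To account for translations as well, center the cloud first.
\end{example}

\subsection{Optimality of the distortion}

Given a dimension $k$ and a modulus $q$, put $m:=k^2$ and draw $A\in\Z_q^{m\times k}$ uniformly.
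The \textbf{learning with errors} problem $\mathsf{LWE}_q$ of Regev~\cite{Reg} is to distinguish with constant advantage, given $(A,y)$, between two cases:
\begin{itemize}
\item
\textit{Planted:} $y=As+e$, where $s\in\Z_q^k$ is uniform and the entries of $e$ are independent centered gaussians of standard deviation $k^{2/3}$, rounded to integers.
\item
\textit{Null:} $y\in\Z_q^m$ is uniform and independent of $A$.
\end{itemize}
Peikert, Regev, and Stephens-Davidowitz~\cite{PRS} give a polynomial-time quantum reduction, valid for every modulus $k\leq q\leq k^{O(1)}$, from approximating the length of the shortest vector in an arbitrary $k$-dimensional lattice within a factor of $k^{O(1)}$ to $\mathsf{LWE}_q$.
Both problems are widely believed to require far more than quasipolynomial time.

\begin{theorem}
\label{thm.hard}
Fix $\epsilon\in(0,1)$.
Suppose that a quasipolynomial-time algorithm, given integer-weighted graphs $X$ and $Y$ on $n$ vertices, returns with probability $\geq0.9$ a number $\Delta(X,Y)$ such that
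\[
\alpha_n\cdot d([X],[Y])\leq\Delta(X,Y)\leq n^{2-\epsilon}\cdot\alpha_n\cdot d([X],[Y]),
\]
where $\alpha_n>0$ depends only on $n$.
Then $\mathsf{LWE}_q$ can be solved in quasipolynomial time for some $q=k^{O_\epsilon(1)}$.
\end{theorem}

Taking $\Delta(X,Y)=\|\Phi(X)-\Phi(Y)\|$ shows that, if learning with errors is hard, no invariant computable in quasipolynomial time has distortion $n^{2-\epsilon}$.
In that case, the exponents in Corollaries~\ref{cor.main} and~\ref{cor.graphs} are optimal.

Our proof encodes linear equations in a graph, in the manner of Cai, F\"urer, and Immerman~\cite{CFI}.
Such encodings were applied to robust isomorphism of simple graphs in~\cite{OWWZ}, and lattice problems were reduced to orbit distances for torus actions in~\cite{BDMWW}.
To reach the exponent $2$, we need $\Z_q$ to act regularly on $q$ edges while using only about $\sqrt q$ vertices.
We arrange this with the Chinese remainder theorem.

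Put $r:=k^{\lceil5/\epsilon\rceil}$, select primes $q_l\in(2^{l-1}r,2^lr]$ for $l\in\{1,2,3,4\}$, and put $q:=q_1q_2q_3q_4$.
Given $A$, consider the following homomorphisms from $\Z_q^k$, where $1\leq i\leq m$, $1\leq j\leq k$, and $1\leq l\leq4$:
\[
s\mapsto\Big(\sum_{j'<j}A_{ij'}s_{j'},~s_j\Big)\in\Z_{q_l}^2,
\qquad
s\mapsto(As)_i\in\Z_{q_1q_2},
\qquad
s\mapsto(As)_i\in\Z_{q_3q_4}.
\]
List all of these in some order as $\phi_a\colon\Z_q^k\to Z_a$.
Our vertex set is the disjoint union of the \textbf{parts} $Z_a\times\{0\}$ and $Z_a\times\{1\}$, so $\sqrt q\leq n=O(k^3\sqrt q)$.
The \textbf{color} of a pair of vertices records which parts they belong to, along with the following:
\begin{itemize}
\item
for $(z,0)$ and $(z',1)$ with $z,z'\in Z_a$, the difference $z'-z$;
\item
for vertices with first coordinates $z\in Z_a$ and $z'\in Z_{a'}$, where $a<a'$, the coset of $(z,z')$ modulo $H_{a,a'}:=\{(\phi_a(s),\phi_{a'}(s)):s\in\Z_q^k\}$.
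\end{itemize}
The colors can be computed in time $n^{O(1)}$, since each $H_{a,a'}$ is a subgroup, with known generators, of a group of order at most $n^2$.

\begin{lemma}
\label{lem.gadget}
The color-preserving permutations of the vertices are precisely the maps $\pi_s$ for $s\in\Z_q^k$, where $\pi_s$ translates both copies of each $Z_a$ by $\phi_a(s)$.
\end{lemma}

\begin{proof}
Each $\pi_s$ preserves colors.
Conversely, suppose $\pi$ preserves colors.
The pairs inside a part have a color that appears nowhere else, so $\pi$ preserves each part.
Since $\pi$ preserves the differences $z'-z$, it translates both copies of $Z_a$ by a common $t_a\in Z_a$.
Since it preserves the cosets, $(t_a,t_{a'})\in H_{a,a'}$ for all $a<a'$.
Thus, the $t_a$ satisfy every linear relation that holds identically between two of the $\phi_a$.

Write $(v_{l,i,j},s_{l,i,j})\in\Z_{q_l}^2$ for the $t_a$ of the first kind.
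The relations give that $s_{l,i,j}$ does not depend on $i$, that $v_{l,i,1}=0$, and that $v_{l,i,j+1}=v_{l,i,j}+A_{ij}s_{l,i,j}$.
Define $s\in\Z_q^k$ by $s_j\equiv s_{l,1,j}\bmod q_l$ for each $l$.
By induction on $j$, we have $t_a=\phi_a(s)$ for all homomorphisms of the first kind.
For the other two kinds with index $i$, the reduction of $t_a$ modulo each relevant $q_l$ equals $v_{l,i,k}+A_{ik}s_{l,i,k}\equiv(As)_i$.
Hence $\pi=\pi_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hard}]
For each $i$, consider the parts $\Z_{q_1q_2}\times\{0\}$ and $\Z_{q_3q_4}\times\{0\}$ with index $i$.
The Chinese remainder theorem identifies the pairs between these parts with the elements $w\in\Z_q$, and $\pi_s$ acts on them by $w\mapsto w+(As)_i$.
Let $|w|$ denote the distance from $w$ to $0$ in the cycle $\Z_q$.
Number the colors by $1,2,\ldots$, and for $y\in\Z_q^m$, define a weighted graph $X_y$ as follows.
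Give every pair $q^2$ times the number of its color, and then add $|w-y_i|$ to the pair $w$ with index $i$.
All weights are integers of size $n^{O(1)}$.

If $\pi$ does not preserve colors, then aligning $X_0$ with $X_y$ by $\pi$ incurs squared error at least $(q^2-q/2)^2\geq q^3$.
Otherwise $\pi=\pi_s$ for some $s$, and the squared error is
\begin{equation}
\label{eq.error}
2\sum_{i=1}^m\sum_{w\in\Z_q}\big(|w|-|w-\eta_i|\big)^2,
\qquad
\eta:=y-As.
\end{equation}
In the planted case, with probability $1-o(1)$, every $|e_i|\leq k$, and then \eqref{eq.error} gives
\[
d([X_0],[X_y])^2\leq2mqk^2=2qk^4.
\]
In the null case, the probability that some $s$ has $|\eta_i|<q/4$ for all $i$ is at most $q^k(\frac12+\frac1q)^m=o(1)$.
Outside this event, each $s$ has an index $i$ with $|\eta_i|\geq q/4$.
For this index, at least $q/16$ elements $w$ satisfy $|w|\leq q/16$, and each of these has $|w-\eta_i|-|w|\geq q/8$.
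Thus
\[
d([X_0],[X_y])^2\geq q^3/512.
\]
The ratio between these two bounds on the distance is $q/(32k^2)$.
Meanwhile, $q^{\epsilon/2}\geq r^{2\epsilon}\geq k^{10}$, and so $n^{2-\epsilon}=O(k^6q^{1-\epsilon/2})=O(q/k^4)$, which is smaller for large $k$.

Given $(A,y)$, draw a uniform $y'\in\Z_q^m$, and answer ``planted'' if $\Delta(X_0,X_y)<\Delta(X_0,X_{y'})$.
In the planted case, this happens with probability $\geq0.8-o(1)$.
In the null case, it happens with probability $\leq1/2$ by symmetry.
Since $n=k^{O_\epsilon(1)}$, the running time is quasipolynomial in $k$.
\end{proof}

\section{General finite groups}
\label{sec.finite}

In this section, $G$ is any finite subgroup of $\operatorname{O}(d)$.
Let $\omega(G)$ denote the largest multiplicative order of an eigenvalue of a member of $G$.

\begin{theorem}
\label{thm.finite}
For every finite $G\leq\operatorname{O}(d)$, there exist $N\leq\omega(G)\cdot d^{O(\log d)}$, an action of $G$ on $\R^N$ by coordinate permutations, and a $G$-equivariant linear isometry $T\colon\R^d\to\R^N$.
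Consequently, there is a $G$-invariant map on $\R^d$ with distortion $O(N\sqrt{\log N})$ that, given $T$ and generators for the permutation action, can be evaluated in time quasipolynomial in $d\cdot\omega(G)$.
\end{theorem}

The data $T$ and the generators depend only on $G$, and we make no claim about the cost of finding them.
If $G$ is conjugate to a group of rational matrices, then an eigenvalue of order $\omega$ forces the $\omega$th cyclotomic polynomial to have degree at most $d$, and so $\omega(G)\leq2d^2$.
For all such groups, the time and the distortion are both quasipolynomial in $d$, even though $|G|$ can be as large as $2^dd!$.

Theorem~\ref{thm.finite} follows from the two lemmas below.
They rely on the classification of finite simple groups, and they follow the standard analysis of primitive linear groups, as used by Collins~\cite{Col} and Green~\cite{Gre}.

\begin{lemma}
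\label{lem.quasisimple}
Let $S$ be a finite quasisimple group with a faithful irreducible complex representation $U$ of dimension $u$.
Some subgroup $D\leq S$ fixes a nonzero vector in $U$ and has an image of index $\exp(O(\log^2u))$ in $\Aut(S)$.
\end{lemma}

\begin{proof}
Note that $u\geq2$, and put $\bar S:=S/Z(S)$.
The group $\Aut(S)$ embeds in $\Aut(\bar S)$, which has order at most $|\bar S|^2$ since finite simple groups are $2$-generated.
Thus, $D=1$ works whenever $\log|\bar S|=O(\log^2u)$.
This covers any finite list of simple groups.
It covers the groups of Lie type of rank $r$ over $\mathbb{F}_q$, since $|\bar S|\leq q^{O(r^2)}$, while $u\geq q^{cr}$ for an absolute $c>0$ by Landazuri and Seitz~\cite{LS}.
It also covers the double cover of $A_n$ for $n\geq8$, where $u\geq2^{\lfloor(n-2)/2\rfloor}$ by Schur~\cite{Sch}.

It remains to treat $S=A_n$ with $n\geq8$, where $\Aut(S)=S_n$ and $u\geq n-1$.
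Here, $U$ is a constituent of the restriction of a Specht module $V_\mu$ with $\dim V_\mu\leq2u$.
By transposing $\mu$, we may assume that its first row, of length $\mu_1$, is at least as long as its first column.
Put $k:=n-\mu_1$.
By Young's rule, $V_\mu$ contains a nonzero vector fixed by $S_{\mu_1}$.
If the restriction has two constituents, then a transposition in $S_{\mu_1}$ swaps them, and so this vector has a nonzero component in each.
Either way, $D:=A_{\mu_1}$ fixes a nonzero vector in $U$, and its index in $S_n$ is at most $2n^k$.

We finish by showing $k=O(\log u)$.
Suppose the diagram of $\mu$ meets $h$ antidiagonals, in $a_1,\ldots,a_h$ cells.
Filling the antidiagonals one after another, each in any order, produces a standard tableau, and so $\dim V_\mu\geq\prod_la_l!\geq2^{n-h}$.
Take a cell $(i,j)$ with $h=i+j-1$.
If $j=1$, then $h\leq\mu_1$.
If $j\geq2$, then rows $2,\ldots,i$ have at least two cells each, so $i-1\leq k/2$ and $h\leq\mu_1+k/2$.
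In both cases, $2u\geq2^{k/2}$.
\end{proof}

\begin{lemma}
\label{lem.lines}
Every irreducible complex representation $W$ of a finite group $H$ contains a line whose orbit has size $\exp(O(\log^2w))$, where $w:=\dim W$.
\end{lemma}

\begin{proof}
We may assume $w\geq2$.
Every irreducible representation is induced from a primitive representation of a subgroup of index at most $w$, and passing from that subgroup to $H$ multiplies orbit sizes by at most $w$.
We may therefore assume that $H\leq\operatorname{GL}(W)$ is primitive.
By Clifford's theorem, every normal subgroup of $H$ then acts isotypically, and so every abelian normal subgroup lies in the group $Z$ of scalars in $H$.

Let $F$ be the Fitting subgroup of $H$, and let $S_1,\ldots,S_t$ be the components.
These subgroups commute with each other, and their product $F^*$ contains its centralizer in $H$; see Chapter~9 of~\cite{Isa}.
Hence, this centralizer is $Z$.
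Also, $Z(F)=Z$, and $F$ has nilpotency class at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian, normal in $H$, and not central.
An irreducible $F^*$-submodule of $W$ is faithful and has the form $U_0\otimes U_1\otimes\cdots\otimes U_t$, where $U_0$ is a faithful irreducible representation of $F$ and $U_i$ is one of $S_i$.
Writing $u_i:=\dim U_i$, we have $\prod_iu_i\leq w$ and $t\leq\log_2w$.
A faithful irreducible character of a group of class at most $2$ vanishes off the center, and so $[F:Z]=u_0^2$.

Let $H_1\leq H$ be the subgroup that normalizes every $S_i$, which has index at most $t!$.
Conjugation embeds $H_1/Z$ in $B\times\prod_i\Aut(S_i)$, where $B$ consists of the automorphisms of $F$ that fix $Z$ pointwise.
The group $F/Z$ is generated by at most $2\log_2u_0$ elements, so it has at most $u_0^{4\log_2u_0}$ automorphisms.
The members of $B$ that act trivially on $F/Z$ correspond to homomorphisms from $F/Z$ to the cyclic group $Z$, of which there are at most $u_0^2$.
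Thus $|B|=\exp(O(\log^2u_0))$.

Take $D_i\leq S_i$ and a fixed vector $\xi_i\in U_i$ from Lemma~\ref{lem.quasisimple}, along with any nonzero $\xi_0\in U_0$.
Then $D:=ZD_1\cdots D_t\leq H_1$ stabilizes the line spanned by $\xi_0\otimes\cdots\otimes\xi_t$.
The image of $D$ in $B\times\prod_i\Aut(S_i)$ is the product of the images of the $D_i$, and so
\[
[H:D]
\leq t!\cdot\exp\Big(O\Big(\sum_{i=0}^t\log^2u_i\Big)\Big)
=\exp(O(\log^2w)).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.finite}]
Decompose $\mathbb{C}^d$ orthogonally into irreducible $G$-modules $W_a$, and select a unit vector $v_a\in W_a$ on the line given by Lemma~\ref{lem.lines}.
The stabilizer of this line acts on it through a cyclic group generated by an eigenvalue of a member of $G$.
Thus, the orbit $\mathcal O_a:=G\cdot v_a$ has size at most $\omega(G)\cdot d^{O(\log d)}$.
By Schur's lemma, $\frac{\dim W_a}{|\mathcal O_a|}\sum_{v\in\mathcal O_a}vv^*$ is the orthogonal projection onto $W_a$.
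Let $Tx$ list the real and imaginary parts of $(\frac{\dim W_a}{|\mathcal O_a|})^{1/2}v^*x$ for all $a$ and all $v\in\mathcal O_a$.
Then $T$ is a linear isometry, $G$ acts by permuting these $N=2\sum_a|\mathcal O_a|$ coordinates, and there are at most $d$ summands.
An equivariant isometry preserves the quotient metric, so the remaining claim follows by composing $T$ with the map from Theorem~\ref{thm.main}, using the labeling from Proposition~\ref{prop.babai}.
\end{proof}

\section{Discussion}
\label{sec.discussion}

For permutation groups, stable separation of real vectors costs only polynomially more than exact separation of strings.
Several questions remain.

\textbf{Features.}
Theorem~\ref{thm.main}(c) gives polynomial distortion with $12d$ features, whereas $2d$ generic max filters suffice for a bilipschitz map when efficiency is ignored.
How few features are compatible with polynomial distortion and efficient evaluation?
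We also do not know whether the factor $\sqrt{\log d}$ can be removed, or whether the gaussian matrix can be replaced by an explicit matrix of comparable size.

\textbf{Other groups.}
The distortion in Theorem~\ref{thm.finite} is only quasipolynomial.
Can it be made polynomial in $d$ and $\omega(G)$?
Our method reaches infinite groups only through auxiliary maps like $X\mapsto(X^\top X)^{1/2}$, and the results of~\cite{BDMWW} indicate that even tori present new obstacles.

\textbf{Practice.}
Theorem~\ref{thm.main} accepts any labeling, including the graph canonization programs that are used in practice, and $\Phi_0$ can be stored as a sparse list.
Theorem~\ref{thm.hard} concerns highly structured graphs.
It would be interesting to find natural families of graphs on which efficient invariants have much smaller distortion.

\begin{thebibliography}{99}
\small

\bibitem{Ass}
P.~Assouad, Plongements lipschitziens dans $\mathbb{R}^n$, Bull.\ Soc.\ Math.\ France 111 (1983) 429--448.

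\bibitem{Bab16}
L.~Babai, Graph isomorphism in quasipolynomial time, STOC 2016, 684--697.

\bibitem{Bab19}
L.~Babai, Canonical form for graphs in quasipolynomial time: preliminary report, STOC 2019.

\bibitem{BL}
L.~Babai, E.~M.~Luks, Canonical labeling of graphs, STOC 1983, 171--183.

\bibitem{BD}
R.~Balan, C.~B.~Dock, Lipschitz analysis of generalized phase retrievable matrix frames, SIAM J.\ Matrix Anal.\ Appl.\ 43 (2022).

\bibitem{BHS}
R.~Balan, N.~Haghani, M.~Singh, Permutation invariant representations with applications to graph deep learning, arXiv:2203.07546.

\bibitem{BT}
R.~Balan, E.~Tsoukanis, $G$-invariant representations using coorbits: Bi-Lipschitz properties, arXiv:2308.11784.

\bibitem{Bed}
L.~Bedratyuk, Discrete moving frames, semi-algebraic invariants and the graph canonization problem, arXiv:2601.17583.

\bibitem{BluD}
T.~Blumensath, M.~E.~Davies, Sampling theorems for signals from the union of finite-dimensional linear subspaces, IEEE Trans.\ Inform.\ Theory 55 (2009) 1872--1882.

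\bibitem{BDMQV}
B.~Blum-Smith, H.~Derksen, D.~G.~Mixon, Y.~Qaddura, B.~Vose, Estimating the Euclidean distortion of an orbit space, arXiv:2506.04425.

\bibitem{BHCV}
B.~Blum-Smith, N.~Huang, M.~Cuturi, S.~Villar, A Galois theorem for machine learning: Functions on symmetric matrices and point clouds via lightweight invariant features, arXiv:2405.08097.

\bibitem{BDMWW}
P.~B\"urgisser, M.~L.~Do\u{g}an, V.~Makam, M.~Walter, A.~Wigderson, Complexity of robust orbit problems for torus actions and the $abc$-conjecture, arXiv:2405.15368.

\bibitem{CIM}
J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, Towards a bilipschitz invariant theory, arXiv:2305.17241.

\bibitem{CIMP}
J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, D.~Packer, Group-invariant max filtering, arXiv:2205.14039.

\bibitem{CFI}
J.-Y.~Cai, M.~F\"urer, N.~Immerman, An optimal lower bound on the number of variables for graph identification, Combinatorica 12 (1992) 389--410.

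\bibitem{Col}
M.~J.~Collins, Bounds for finite primitive complex linear groups, J.\ Algebra 319 (2008) 759--776.

\bibitem{Der}
H.~Derksen, Bi-Lipschitz quotient embedding for Euclidean group actions on data, arXiv:2409.06829.

\bibitem{DeV}
R.~A.~DeVore, Deterministic constructions of compressed sensing matrices, J.\ Complexity 23 (2007) 918--925.

\bibitem{DG}
N.~Dym, S.~J.~Gortler, Low dimensional invariant embeddings for universal geometric learning, arXiv:2205.02956.

\bibitem{DLS}
N.~Dym, H.~Lawrence, J.~W.~Siegel, Equivariant frames and the impossibility of continuous canonicalization, ICML 2024.

\bibitem{DWTFB}
N.~Dym, M.~Wellershoff, E.~Tsoukanis, D.~Freeman, R.~Balan, Quantitative bounds for sorting-based permutation-invariant embeddings, preprint, 2025.

\bibitem{EB}
S.~Eriksson-Bique, Quantitative bi-Lipschitz embeddings of bounded curvature manifolds and orbifolds, arXiv:1507.08211.

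\bibitem{Gre}
B.~Green, On the width of transitive sets: Bounds on matrix coefficients of finite groups, arXiv:1802.01904.

\bibitem{GRW}
M.~Grohe, G.~Rattan, G.~J.~Woeginger, Graph similarity and approximate isomorphism, arXiv:1802.08509.

\bibitem{HMT}
N.~Halko, P.-G.~Martinsson, J.~A.~Tropp, Finding structure with randomness, SIAM Rev.\ 53 (2011) 217--288.

\bibitem{IT}
P.~Indyk, N.~Thaper, Fast image retrieval via embeddings, Workshop on Statistical and Computational Theories of Vision, 2003.

\bibitem{Isa}
I.~M.~Isaacs, Finite Group Theory, American Mathematical Society, 2008.

\bibitem{LS}
V.~Landazuri, G.~M.~Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J.\ Algebra 32 (1974) 418--443.

\bibitem{MQ}
D.~G.~Mixon, Y.~Qaddura, Injectivity, stability, and positive definiteness of max filtering, arXiv:2212.11156.

\bibitem{OWWZ}
R.~O'Donnell, J.~Wright, C.~Wu, Y.~Zhou, Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs, SODA 2014.

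\bibitem{PRS}
C.~Peikert, O.~Regev, N.~Stephens-Davidowitz, Pseudorandomness of Ring-LWE for any ring and modulus, STOC 2017, 461--473.

\bibitem{Reg}
O.~Regev, On lattices, learning with errors, random linear codes, and cryptography, J.\ ACM 56 (2009).

\bibitem{Sch}
I.~Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, J.\ Reine Angew.\ Math.\ 139 (1911) 155--250.

\bibitem{SDDA}
Y.~Sverdlov, Y.~Davidson, N.~Dym, T.~Amir, FSW-GNN: A bi-Lipschitz WL-equivalent graph neural network, arXiv:2410.09118.

\bibitem{SRD}
Y.~Sverdlov, E.~Rosen, N.~Dym, Toward bilipschitz geometric models, arXiv:2511.11735.

\end{thebibliography}

\end{document}
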